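\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title[A short proof of the averaging formula]{A short proof of the averaging formula for Nielsen numbers on infra-solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\p}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NR}{$\mathcal{NR}$}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Dekimpe and Van den Bussche expressed the Nielsen number of an arbitrary self-map of an infra-solvmanifold as an average of products of determinants. Their proof rests on the product formula of Keppelmann and McCord and on the averaging theorem of Kim, Lee and Lee. In this paper, we give a short direct proof which uses neither result and needs only basic facts about the fixed point index and about polycyclic groups. It yields the formula over an invariant subgroup as well as the formula over a non-invariant net subgroup. In both cases, an observation on periodic sequences replaces the long matrix analysis of the earlier proofs.
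\end{abstract}

\maketitle

\section{Introduction}

Two classical homotopy invariants detect fixed points of a self-map $f$ of a closed manifold $M$. The Lefschetz number $L(f)$ is the total index of the fixed point set and can be read off from homology. The Nielsen number $N(f)$ counts the fixed point classes of nonzero index. It bounds the number of fixed points of every map homotopic to $f$ from below, but closed formulas for it are rare.

On tori one has $N(f)=|L(f)|$ by \cite{bbpt}. D.~Anosov \cite{anosov} extended this equality to nilmanifolds (see also \cite{fh}). E.~Keppelmann and C.~McCord \cite{km} extended it to \NR-solvmanifolds, where they wrote $N(f)$ as a product of determinants. S.W.~Kim, J.B.~Lee and K.B.~Lee \cite{kll} determined when $N(f)$ is the average of the Nielsen numbers of the lifts of $f$ to a finite cover, and this led to formulas for infra-nilmanifolds and for infra-solvmanifolds of type (R) \cite{kll,ll}.

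The general case is due to K.~Dekimpe and I.~Van den Bussche \cite{dv}. They showed that the fundamental group of any infra-solvmanifold has a fully invariant \NR-subgroup of finite index, and proved an averaging formula over the cosets of such a subgroup \cite[Theorems~4.8 and~4.11, Corollary~4.13]{dv}. They also proved a version for net subgroups that need not be invariant \cite[Theorem~5.2]{dv}. Since then, the formula has been extended to $n$-valued maps \cite{dd} and has been used to prove that Nielsen zeta functions on infra-solvmanifolds are rational \cite{tertooy}.

The proof in \cite{dv} combines the main theorems of \cite{kll} and \cite{km}. Through the latter, it depends on the Mostow fibration, on Nielsen theory for fibre maps, on the nilmanifold case, and on a determinant identity with a long proof. For the non-invariant version, that identity is reworked in the appendix of \cite{dv} by means of Jordan decompositions, Zariski closures and an expansion into cycles.

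In this paper, we prove all the results of \cite{dv} just mentioned without these tools. The argument consists of three observations.
\begin{itemize}
\item The index of a fixed point class depends only on a group endomorphism, so we may compute it from a map designed for that one class. Such a map can be written down so that the class has at most one point (Proposition~\ref{index}).
\item Along the powers of a group element, the determinants in the formula are periodic. They are controlled by linear recurrences without nontrivial roots of unity, so they are constant (Proposition~\ref{constant}).
\item The fundamental group acts freely on the lifts of $f$ having nonzero index. Counting the orbits gives the formula (Theorem~\ref{main}).
\end{itemize}
The product formula of Keppelmann and McCord comes out as a special case.

Several ingredients have a history. The partition of unity in Proposition~\ref{index} comes from the Seifert construction of Conner and Raymond (see \cite{lr}), and treating fixed points one fibre at a time is the approach of \cite{fh,mccord,km}. Lemma~\ref{cover} is a standard covering argument, which also underlies \cite{kll}. The orbit count is the one behind the addition and averaging formulas for Reidemeister numbers; compare \cite[Section~8]{dv} and \cite[Section~3]{tertooy}. The use of a congruence condition to obtain net subgroups goes back to Minkowski and Borel (see \cite[\S17]{borel}). What we contribute is the periodicity argument and the class-by-class organisation of the proof.

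\section{Infra-solvmanifolds}

All we need to know about an infra-solvmanifold $M=\tilde M/\Pi$ is that it is a closed smooth manifold, that its universal cover $\tilde M$ is contractible, and that its fundamental group $\Pi$ is torsion free and polycyclic-by-finite. See \cite{baues} for background.

\subsection{Filtrations}

A \emph{strongly torsion free $S$-group} is a group $K$ having a finitely generated, torsion free, nilpotent normal subgroup with quotient $\Z^k$ for some $k\geq 0$. This property passes to subgroups. Following \cite{km,dv}, we put
\[ K_0=K,\qquad K_1=\sqrt[K]{[K,K]},\qquad K_i=\sqrt[K_1]{\gamma_i(K_1)}\quad (i\geq 2). \]
Here $\gamma_i$ denotes the lower central series, and $\sqrt[G]{H}$ is the set of elements of $G$ having a positive power in $H$. The $K_i$ are fully invariant subgroups of $K$, and $K_1\geq\dots\geq K_{c+1}=1$ is a central series of $K_1$. The factors
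\[ \Lambda_i(K)=K_i/K_{i+1} \]
are free abelian of finite rank. If $K$ lies in a larger group, every element normalising $K$ acts on these factors by conjugation. Note that $K_1$ acts trivially on all of them, and that $K$ acts trivially on $\Lambda_0(K)$.

\subsection{\NR-groups and net groups}

An invertible matrix is \emph{net} if its eigenvalues generate a torsion free subgroup of $\C^*$.

\begin{definition}
Let $K$ be a strongly torsion free $S$-group. We call $K$ an \emph{\NR-group} if no element of $K$ has a root of unity other than $1$ as an eigenvalue on any $\Lambda_i(K)$. We call $K$ \emph{net} if every element of $K$ is net on every $\Lambda_i(K)$.
\end{definition}

Net groups are clearly \NR-groups. The finite covers $\tilde M/K$ of $M$ for which $K$ is an \NR-group are the covering \emph{\NR-solvmanifolds} of \cite{dv}.

\begin{lemma}\label{net}
Let $K\leq L$ be strongly torsion free $S$-groups and let $x\in L$ normalise $K$. If $x$ is net on $\Lambda_1(L)$, then $x$ is net on every $\Lambda_i(K)$.
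\end{lemma}

\begin{proof}
Eigenvalues on a finitely generated abelian group are understood after tensoring with $\C$. Let $U\leq\C^*$ be the torsion free group generated by the eigenvalues of $x$ on $\Lambda_1(L)$. Put $H_0=L$ and $H_j=\gamma_j(L_1)$ for $j\geq1$. Then $x$ acts trivially on $H_0/H_1$, and $\Lambda_1(L)$ is $H_1/H_2$ modulo torsion. For $j\geq1$, iterated commutators give an equivariant surjection $(H_1/H_2)^{\otimes j}\to H_j/H_{j+1}$ \cite[5.2.5]{robinson}. So the eigenvalues of $x$ on each $H_j/H_{j+1}$ lie in $U$.

The images of the groups $K_i\cap H_j$ form a finite $x$-invariant filtration of $\Lambda_i(K)$, whose $j$-th factor is a subquotient of $H_j/H_{j+1}$. Hence the eigenvalues of $x$ on $\Lambda_i(K)$ lie in $U$ too.
\end{proof}

\section{Nielsen theory}

\subsection{The index of an endomorphism}

By a \emph{model} for a group $G$ we mean a contractible smooth manifold $X$ without boundary on which $G$ acts smoothly, freely, properly discontinuously and cocompactly. Given an endomorphism $\psi$ of $G$, a continuous map $g$ between models is a \emph{$\psi$-map} if $g\gamma=\psi(\gamma)g$ for all $\gamma\in G$. Since the quotients of models are $K(G,1)$-complexes, $\psi$-maps between any two models exist, and they are unique up to homotopy through $\psi$-maps.

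A $\psi$-map $g:X\to X$ covers a self-map of $X/G$. The image of $\Fix g$ in $X/G$ is a (possibly empty) \emph{fixed point class} of this self-map, and we denote its index by $\ind(g)$. We use the following textbook facts \cite[Chapter~I]{jiang}.
\begin{enumerate}
\item[(I1)] Every self-map of $X/G$ is homotopic to one with finitely many fixed points.
\item[(I2)] The index of a finite fixed point class is the sum of the local indices of its points. If $g$ is smooth and $\det(I-dg_z)\neq0$ at a fixed point $z$, the local index there is the sign of this determinant.
\item[(I3)] (Homotopy invariance.) The integer $\ind(g)$ is unchanged by a homotopy through $\psi$-maps.
\item[(I4)] (Commutativity.) If $u:X\to X'$ and $u':X'\to X$ cover maps between the quotients of two models, then $\ind(u'u)=\ind(uu')$.
\end{enumerate}
Let $g$ and $g'$ be $\psi$-maps of models $X$ and $X'$, and choose $\mathrm{id}_G$-maps $u:X\to X'$ and $u':X'\to X$. By (I3) and (I4),
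\[ \ind(g)=\ind(gu'u)=\ind(ugu')=\ind(g'). \]
This integer thus depends only on $\psi$, and we denote it by $\ind(\psi)$.

Now let $f$ be a self-map of $M=\tilde M/\Pi$ and fix a lift $\tilde f$ to $\tilde M$. Then $\tilde f$ is a $\p$-map for a unique endomorphism $\p$ of $\Pi$, the endomorphism \emph{induced} by $f$. The lifts of $f$ are the maps $\alpha\tilde f$ with $\alpha\in\Pi$, and $\alpha\tilde f$ is a $\p_\alpha$-map, where $\p_\alpha(\gamma)=\alpha\p(\gamma)\alpha^{-1}$. Conjugation of lifts corresponds to the \emph{twisted conjugation} action
\[ \gamma*\alpha=\gamma\,\alpha\,\p(\gamma)^{-1} \]
of $\Pi$ on itself. By definition, $N(f)$ counts the conjugacy classes of lifts having nonzero index. That is,
\begin{equation}\label{defN}
N(f)=\text{the number of $\Pi$-orbits in }\{\alpha\in\Pi\mid \ind(\p_\alpha)\neq0\}.
\end{equation}

\begin{lemma}\label{cover}
Let $\psi$ be an endomorphism of $\Pi$ and let $K$ be a finite index subgroup with $\psi(K)\subseteq K$. Then $\ind(\psi)\neq0$ if and only if $\ind(\psi|_K)\neq0$.
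\end{lemma}

\begin{proof}
By (I1), there is a $\psi$-map $g$ of $\tilde M$ covering a self-map of $M$ with finitely many fixed points. Put $C=\Fix\psi$. For $z\in\Fix g$ and $\gamma\in\Pi$ we have $g(\gamma z)=\psi(\gamma)z$, so $\gamma z\in\Fix g$ exactly when $\gamma\in C$. The fixed point classes determined by $g$ in $\tilde M/K$ and in $M$ are therefore $\Fix g/(C\cap K)$ and $\Fix g/C$. The projection from the first to the second is $[C:C\cap K]$-to-one. It preserves local indices, as $\tilde M/K\to M$ is a local homeomorphism. So $\ind(\psi|_K)=[C:C\cap K]\ind(\psi)$.
\end{proof}

\subsection{Computing the index}

\begin{prop}\label{index}
Let $G=G_0\geq\dots\geq G_n=1$ be normal subgroups of $G$ whose factors $G_i/G_{i+1}$ are free abelian of finite rank. Let $\psi$ be an endomorphism of $G$ with $\psi(G_i)\subseteq G_i$, inducing $P_i$ on $G_i/G_{i+1}$, and put $d=\prod_{i}\det(I-P_i)$. Then $\ind(\psi)=\sgn d$, where $\sgn 0=0$.
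\end{prop}

\begin{proof}
By (I2), it suffices to find a Euclidean space that is a model for $G$, together with a smooth $\psi$-map $g$ of it, such that
\begin{itemize}
\item if $d=0$, then $g$ has no fixed point;
\item if $d\neq0$, then $g$ has exactly one fixed point $z$, and $\det(I-dg_z)=d$.
\end{itemize}
We use induction on $n$, taking a point when $n=0$. For $n>0$, put $\Lambda=G_{n-1}$, $P=P_{n-1}$ and $Q=G/\Lambda$. Let $Y$ and $h:Y\to Y$ be the model and the map given by the induction hypothesis for $Q$. Let $b$ be the fixed point of $h$ if there is one, and any point of $Y$ otherwise. The group $G$ acts on $Y$ through $Q$. It also acts linearly on $V=\Lambda\otimes\R$ by conjugation; we write $A(\gamma)$ for this action.

We will average with a compactly supported smooth function $\eta\geq0$ on $Y$ satisfying
\[ \eta(b)=1\qquad\text{and}\qquad\sum_{q\in Q}\eta(qy)=1\quad\text{for all }y\in Y. \]
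To obtain it, take a compactly supported smooth $\eta_0\geq0$ that vanishes on $Qb\setminus\{b\}$ and is positive somewhere on each orbit, and divide it by $\sum_q\eta_0\circ q$. In the locally finite sums below, $q$ runs over representatives in $G$ of the elements of $Q$, and no term depends on the choice of representative.

\step{Step 1. The action.}
Choose a function $r:G\to\Lambda$ with $r(a\gamma)=a+r(\gamma)$ for $a\in\Lambda$ and $\gamma\in G$. Put $e(q,\gamma)=A(q)^{-1}\big(r(q\gamma)-r(q)\big)$. This depends on $q$ only modulo $\Lambda$, and
\[ e(q,a)=a\quad(a\in\Lambda),\qquad e(q,\gamma\delta)=e(q,\gamma)+A(\gamma)e(q\gamma,\delta)\quad(\gamma,\delta\in G). \]
For $\gamma\in G$ and $(y,v)\in Y\times V$, define
\[ \gamma(y,v)=\Big(\gamma y,\ A(\gamma)v+\sum_q\eta(q\gamma y)\,e(q,\gamma)\Big). \]
The first identity gives $a(y,v)=(y,v+a)$ for $a\in\Lambda$. The second gives $\gamma(\delta(y,v))=(\gamma\delta)(y,v)$, once $q$ is replaced by $q\gamma$ in the sum belonging to $\delta$. So $G$ acts smoothly on $Y\times V$, by affine maps between the fibres $\{y\}\times V$. The actions of $Q$ on $Y$ and of $\Lambda$ on $V$ are free, properly discontinuous and cocompact, hence so is this action.

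\step{Step 2. The map.}
Choose $w\in V$, outside the image of $I-P$ in case $\det(I-P)=0$. Put
\[ g_1(y,v)=(h(y),\,Pv+w)\qquad\text{and}\qquad g_q=\psi(q)^{-1}g_1\,q. \]
As $g_1a=\psi(a)g_1$ for $a\in\Lambda$, the map $g_q$ depends on $q$ only modulo $\Lambda$. Each $g_q$ sends the fibre over $y$ to the fibre over $h(y)$, so the same holds for the convex combination
\[ g(y,v)=\sum_q\eta(qy)\,g_q(y,v). \]
Since $g_q\gamma=\psi(\gamma)g_{q\gamma}$ and $\psi(\gamma)$ is affine on fibres, we have
\[ g(\gamma(y,v))=\sum_q\eta(q\gamma y)\,\psi(\gamma)g_{q\gamma}(y,v)=\psi(\gamma)g(y,v). \]
Thus $g$ is a smooth $\psi$-map. Moreover $g(b,v)=(h(b),Pv+w)$, because $\eta(b)=1$.

It follows that $(y,v)$ is fixed by $g$ if and only if $y=b=h(b)$ and $(I-P)v=w$. If $d=0$, then either $h$ has no fixed point or the last equation has no solution. If $d\neq0$, there is exactly one fixed point, and the differential of $g$ there is block triangular with diagonal blocks $dh_b$ and $P$. This completes the induction.
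\end{proof}

\section{The averaging formula on infra-solvmanifolds}

Throughout this section, $M=\tilde M/\Pi$ is an infra-solvmanifold and $f$ is a self-map of $M$ inducing $\p$. We first show that a subgroup to average over always exists. We then study the determinants appearing in the formula, and finally count the orbits in \eqref{defN}.

\subsection{Existence of a suitable cover}

\begin{theorem}[{\cite[Theorem~4.8 and Remark~4.9]{dv}}]\label{exist}
The group $\Pi$ has a fully invariant net subgroup $K$ of finite index. In particular, $K$ is an \NR-group and every self-map of $M$ lifts to $\tilde M/K$.
\end{theorem}

\begin{proof}
By Mal'cev's theorem \cite[15.1.6]{robinson}, $\Pi$ has a finite index subgroup $H$ with $[H,H]$ nilpotent. The preimage $L$ of a torsion free finite index subgroup of $H/[H,H]$ is a strongly torsion free $S$-group. Let $L'$ be the kernel of its action on the finite group $\Lambda_1(L)/3\Lambda_1(L)$. Let $K$ be the intersection of the kernels of the finitely many morphisms from $\Pi$ to the symmetric group on $[\Pi:L']$ letters. Then $K$ is fully invariant, has finite index, and lies in $L'$.

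Let $x\in K$. Both $x$ and $x^{-1}$ act on $\Lambda_1(L)$ by integer matrices congruent to $I$ modulo $3$. So every element of the group generated by the eigenvalues of $x$ on $\Lambda_1(L)$ has the form $1+3a$ with $a$ an algebraic integer. If $1+3a$ is a root of unity, all conjugates of $a$ have modulus at most $2/3$, which forces $a=0$. Hence $x$ is net on $\Lambda_1(L)$, and $K$ is net by Lemma~\ref{net}.
\end{proof}

\subsection{The determinants}\label{dets}

For the rest of this section, $K$ is any normal \NR-subgroup of finite index in $\Pi$ with $\p(K)\subseteq K$. On $\Lambda_i=\Lambda_i(K)$, $0\leq i\leq c$, let $F_i$ be the map induced by $\p$ and let $A_i(\alpha)$ be the map induced by conjugation with $\alpha\in\Pi$. Then $\p_\alpha$ induces
\[ X_i(\alpha)=A_i(\alpha)F_i,\qquad\text{and we put}\qquad D(\alpha)=\prod_{i=0}^c\det\big(I-X_i(\alpha)\big). \]

Twisted conjugation interacts with these maps in two ways. First, the relation $F_iA_i(\gamma)=A_i(\p(\gamma))F_i$ gives
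\begin{equation}\label{conj}
X_i(\gamma*\alpha)=A_i(\gamma)\,X_i(\alpha)\,A_i(\gamma)^{-1}\qquad(\alpha,\gamma\in\Pi).
\end{equation}
Second, for $k,y\in K_i$ we have $k*(y\alpha)=ky\,\p_\alpha(k)^{-1}\alpha$. Writing $[y]$ for the class of $y$ in $\Lambda_i$, this says that
\begin{equation}\label{transl}
k*(y\alpha)=y'\alpha,\quad\text{where } y'\in K_i\text{ and }[y']=[y]+\big(I-X_i(\alpha)\big)[k].
\end{equation}

\begin{lemma}\label{periodic}
Let $B$ and $C$ be complex square matrices of the same size, and suppose that $B$ has no root of unity other than $1$ as an eigenvalue. If the sequence $\tr(B^nC)$, $n\geq0$, is periodic, then it is constant.
\end{lemma}

\begin{proof}
Let $\sigma$ be the shift operator on sequences, $m\geq1$ a period, and $\chi$ the characteristic polynomial of $B$. The sequence is annihilated by $\sigma^m-1$ and, by Cayley--Hamilton, by $\chi(\sigma)$. The greatest common divisor of $t^m-1$ and $\chi(t)$ divides $t-1$, so the sequence is annihilated by $\sigma-1$.
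\end{proof}

The next proposition does the work of \cite[Theorem~4.2]{km} and of the appendix of \cite{dv}. Case (b) is needed only in Section~\ref{noninv}.

\begin{prop}\label{constant}
Let $x\in\Pi$, and suppose that
\begin{enumerate}
\item[(a)] $x\in K$, or
\item[(b)] $A_i(x)$ is net for every $i$.
\end{enumerate}
Then $D(x\alpha)=D(\alpha)$ for all $\alpha\in\Pi$. If this number is nonzero, then moreover $\det(I-X_i(x\alpha))=\det(I-X_i(\alpha))$ for every $i$.
\end{prop}

\begin{proof}
We have $A_0(x)=I$. This is clear in case (a), and in case (b) the matrix $A_0(x)$ is net and of finite order. So $X_0(x^n\alpha)=X_0(\alpha)$ for all $n$. If $I-X_0(\alpha)$ is singular, then $D(x\alpha)=D(\alpha)=0$ and we are done.

Otherwise the image of $I-X_0(\alpha)$ has finite index in $\Lambda_0$, so there exist $m\geq1$ and $k\in K$ with $x^m\in K$ and $[x^m]=(I-X_0(\alpha))[k]$. By \eqref{transl},
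\[ k*(x^n\alpha)\in K_1\,x^{n+m}\alpha\qquad\text{for all }n\geq0. \]
Fix $i$ and put $Y_n=X_i(x^n\alpha)=A_i(x)^nY_0$. As $A_i$ is trivial on $K_1$, equation \eqref{conj} shows that $Y_{n+m}$ is conjugate to $Y_n$. It remains to deduce that $\det(I-Y_1)=\det(I-Y_0)$.

(a) The group $A_i(K)$ is abelian, and $Y_0A_i(\gamma)=A_i(\p_\alpha(\gamma))Y_0$. Hence, for $s\geq1$,
\[ Y_n^{\,s}=B^n\,Y_0^{\,s}\qquad\text{with}\qquad B=A_i\big(x\,\p_\alpha(x)\cdots\p_\alpha^{s-1}(x)\big)\in A_i(K). \]
Since $K$ is an \NR-group, Lemma~\ref{periodic} shows that $\tr(Y_n^{\,s})$ is independent of $n$. These traces determine the characteristic polynomial of $Y_n$.

(b) On exterior powers we have $\bigwedge^sY_n=B^n\bigwedge^sY_0$ with $B=\bigwedge^sA_i(x)$. The eigenvalues of $B$ are products of eigenvalues of the net matrix $A_i(x)$. By Lemma~\ref{periodic}, each term of $\det(I-Y_n)=\sum_s(-1)^s\tr\big(\bigwedge^sY_n\big)$ is independent of $n$.
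\end{proof}

\subsection{Averaging over an invariant subgroup}

\begin{theorem}[Averaging formula, {\cite[Theorem~4.11 and Corollary~4.13]{dv}}]\label{main}
Let $f$ be a self-map of an infra-solvmanifold $M=\tilde M/\Pi$, inducing $\p$. Let $K$ be a normal \NR-subgroup of finite index in $\Pi$ with $\p(K)\subseteq K$, for instance a fully invariant one, and let $\bar f$ be a lift of $f$ to $\tilde M/K$. Then
\[ N(f)=\frac1{[\Pi:K]}\sum_{\bar\alpha\in\Pi/K}\ \prod_{i=0}^c\big|\det(I-A_i(\alpha)F_i)\big|
=\frac1{[\Pi:K]}\sum_{\bar\alpha\in\Pi/K}N(\bar\alpha\bar f). \]
\end{theorem}

\begin{proof}
By Lemma~\ref{cover} and Proposition~\ref{index}, $\ind(\p_\alpha)\neq0$ if and only if $D(\alpha)\neq0$. So by \eqref{defN}, $N(f)$ is the number of $\Pi$-orbits in
\[ E=\{\alpha\in\Pi\mid D(\alpha)\neq0\}. \]
By Proposition~\ref{constant}(a), $E$ is a union of cosets of $K$.

Fix $\alpha\in E$ and let $\Omega_i$ be the set of cosets of $K_i$ contained in $K\alpha$. Since $K_i$ is normal in $\Pi$, the group $K$ acts on $\Omega_i$ by twisted conjugation. We claim that, for $0\leq i\leq c+1$, every point of $\Omega_i$ has stabiliser $K_i$ and the number of orbits is $\prod_{j<i}|\det(I-X_j(\alpha))|$.

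This is clear for $i=0$. Assume it for some $i\leq c$, and take $K_i\beta\in\Omega_i$. The $K$-orbits in $\Omega_{i+1}$ lying over the orbit of $K_i\beta$ correspond to the orbits of the stabiliser $K_i$ on the fibre
\[ \{K_{i+1}y\beta\mid y\in K_i\}\cong\Lambda_i. \]
By \eqref{transl}, an element $k\in K_i$ acts on this fibre as the translation by $(I-X_i(\beta))[k]$. Proposition~\ref{constant}(a) gives $\det(I-X_i(\beta))=\det(I-X_i(\alpha))\neq0$. So the fibre has $|\det(I-X_i(\alpha))|$ orbits, and each of its points has stabiliser $K_{i+1}$. This proves the claim.

For $i=c+1$, the claim says that $K$ acts freely on $K\alpha$ with $|D(\alpha)|$ orbits. The stabiliser in $\Pi$ of a point of $E$ therefore meets $K$ trivially. Hence it is finite, and so it is trivial, because $\Pi$ is torsion free. Every $\Pi$-orbit in $E$ thus consists of exactly $[\Pi:K]$ orbits of $K$. Counting the $K$-orbits in $E$ in two ways, we obtain
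\[ [\Pi:K]\,N(f)=\sum_{\bar\alpha\in\Pi/K}|D(\alpha)|, \]
which is the first equality.

The last sum in the theorem runs over all lifts of $f$ to $\tilde M/K$, so we may assume that $\bar f$ is covered by $\tilde f$. Then $\bar\alpha\bar f$ induces $\p_\alpha|_K$. The first equality, applied to this map with $K$ in the role of $\Pi$, reads $N(\bar\alpha\bar f)=|D(\alpha)|$. The second equality follows.
\end{proof}

\begin{remark}
The case $\Pi=K$ is the product formula \cite[Theorem~3.1]{km}. In \cite{dv}, the subgroup $K$ is assumed to be fully invariant. Tertooy \cite[Proposition~2.14]{tertooy} deduced from that case that $\p(K)\subseteq K$ suffices.
\end{remark}

\section{Averaging over a non-invariant subgroup}\label{noninv}

A net subgroup can be used for the average even when $\p$ does not preserve it.

\begin{theorem}[{\cite[Theorem~5.2]{dv}}]\label{mainnet}
Let $f$ be a self-map of an infra-solvmanifold $M=\tilde M/\Pi$, and let $K'$ be a net normal subgroup of finite index in $\Pi$. Let $K\leq K'$ be a fully invariant subgroup of finite index in $\Pi$, and define $A_i$ and $F_i$ with respect to $K$ as in Subsection~\ref{dets}. Then
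\[ N(f)=\frac1{[\Pi:K']}\sum_{\bar\alpha\in\Pi/K'}\ \prod_{i=0}^c\big|\det(I-A_i(\alpha)F_i)\big|. \]
\end{theorem}

\begin{proof}
By Lemma~\ref{net}, $A_i(x)$ is net for all $x\in K'$ and all $i$. In particular $K$ is an \NR-group, so $N(f)$ is the average of $|D|$ over $\Pi/K$ by Theorem~\ref{main}. By Proposition~\ref{constant}(b), $D$ is constant on the cosets of $K'$, so this is also its average over $\Pi/K'$.
\end{proof}

We end with a computation which also shows that ``net'' cannot be weakened to ``\NR'' in Theorem~\ref{mainnet}. As reported in \cite{dd}, the failure of the underlying determinant identity for \NR-groups was already observed in \cite[Example~2.3.10]{thesis}.

\begin{example}
The matrices
\[ T=\begin{pmatrix}1&1\\1&0\end{pmatrix}\qquad\text{and}\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix} \]
satisfy $JT=-T^{-1}J$. Let $\Pi=\Z^2\rtimes\Z^2$, where $(m,n)$ acts by $(-1)^nT^m$. Then $\p(v,m,n)=(Jv,-m,m-n)$ is an endomorphism of $\Pi$. Let $f$ be a map inducing $\p$ on the solvmanifold with fundamental group $\Pi$.

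As $\det(T-I)=-1$, the commutators and squares of $\Pi$ generate $K=\Z^2\rtimes(2\Z)^2$. This subgroup is therefore fully invariant, and it is net because $T^2$ has positive eigenvalues. The action $A_0$ is trivial and $\det(I-F_0)=4$. Since $T^m$ is symmetric, $T^mJ$ has trace $0$, and its determinant is $(-1)^m$. Hence
\[ D(v,m,n)=4\det\big(I-(-1)^nT^mJ\big)=4\big(1+(-1)^m\big), \]
and Theorem~\ref{main} gives $N(f)=\frac14(8+8+0+0)=4$.

The normal subgroup $K'=\Z^2\rtimes(\Z\times2\Z)$ is an \NR-group, since $T$ has no eigenvalue of modulus $1$. It is not net, since $\det T=-1$. On each of its two cosets, $D$ takes both values $0$ and $8$. So the right-hand side in Theorem~\ref{mainnet} would be $0$, $4$ or $8$, depending on the chosen representatives.
\end{example}

\begin{thebibliography}{99}

\bibitem{anosov} D.V.~Anosov, \emph{The Nielsen numbers of maps of nil-manifolds}, Uspekhi Mat. Nauk \textbf{40} (1985), no.~4, 133--134.

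\bibitem{baues} O.~Baues, \emph{Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups}, Topology \textbf{43} (2004), 903--924.

\bibitem{borel} A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem{bbpt} R.B.S.~Brooks, R.F.~Brown, J.~Pak and D.H.~Taylor, \emph{Nielsen numbers of maps of tori}, Proc. Amer. Math. Soc. \textbf{52} (1975), 398--400.

\bibitem{dd} K.~Dekimpe and L.~De Weerdt, \emph{Nielsen numbers of $n$-valued maps on infra-solvmanifolds}, arXiv:2506.13438.

\bibitem{dv} K.~Dekimpe and I.~Van den Bussche, \emph{An averaging formula for Nielsen numbers on infra-solvmanifolds}, arXiv:2008.09432.

\bibitem{fh} E.~Fadell and S.~Husseini, \emph{On a theorem of Anosov on Nielsen numbers for nilmanifolds}, in: Nonlinear Functional Analysis and its Applications, Reidel, Dordrecht, 1986, 47--53.

\bibitem{jiang} B.~Jiang, \emph{Lectures on Nielsen Fixed Point Theory}, Contemp. Math. \textbf{14}, Amer. Math. Soc., 1983.

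\bibitem{km} E.C.~Keppelmann and C.K.~McCord, \emph{The Anosov theorem for exponential solvmanifolds}, Pacific J. Math. \textbf{170} (1995), 143--159.

\bibitem{kll} S.W.~Kim, J.B.~Lee and K.B.~Lee, \emph{Averaging formula for Nielsen numbers}, Nagoya Math. J. \textbf{178} (2005), 37--53.

\bibitem{ll} J.B.~Lee and K.B.~Lee, \emph{Averaging formula for Nielsen numbers of maps on infra-solvmanifolds of type (R)}, Nagoya Math. J. \textbf{196} (2009), 117--134.

\bibitem{lr} K.B.~Lee and F.~Raymond, \emph{Seifert Fiberings}, Math. Surveys Monogr. \textbf{166}, Amer. Math. Soc., 2010.

\bibitem{mccord} C.K.~McCord, \emph{Nielsen numbers and Lefschetz numbers on solvmanifolds}, Pacific J. Math. \textbf{147} (1991), 153--164.

\bibitem{robinson} D.J.S.~Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Grad. Texts in Math. \textbf{80}, Springer, 1996.

\bibitem{tertooy} S.~Tertooy, \emph{Taming Reidemeister zeta functions on virtually polycyclic groups}, arXiv:2609.24935.

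\bibitem{thesis} I.~Van den Bussche, Ph.D. thesis, KU Leuven, 2021.

\end{thebibliography}

\end{document}
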